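# A short proof of Marshall's theorem on the Poisson reduction of polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marshall introduced a family of Poisson brackets on twisted polygons in $\mathbb R^\nu$, depending on an odd function $\phi$, and reduced it to the space of monic difference operators of order $\nu$. He proved that one choice of $\phi$ makes the constant term of the operator a Casimir, and that $\nu-1$ other choices each make the bracket linear in one of the remaining coefficients. We give a one-page proof without determinants. It yields the whole reduced bracket in closed form and characterises all $\phi$ with either property.

## 1. The result

### Setting

Let $\nu\ge 2$. A nondegenerate twisted $N$-gon is a sequence of row vectors $V_p\in\mathbb R^\nu$, $p\in\mathbb Z$, such that any $\nu$ consecutive vectors form a basis and $V_{p+N}=V_pM$ for some $M\in GL_\nu$. Let $\mathcal W$ be the space of these polygons.

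Write $\sigma_t$ for the sign of $t$, with $\sigma_0=0$. Let $\delta$ be the indicator function of $N\mathbb Z$, and let $\phi:\mathbb Z\to\mathbb R$ be odd and $N$-periodic. We also allow $N=\infty$. In that case there is no twisting or periodicity condition, and $\delta$ is the indicator function of $\{0\}$.

Marshall's bracket [M, §1] satisfies the exchange relation

$$
\{V_p\overset{\otimes}{,}V_q\}=(V_p\otimes V_q)R+\sigma_{p-q}\,V_q\otimes V_p+\phi_{p-q}\,V_p\otimes V_q,\qquad |p-q|<N, \tag{1}
$$

where $R\in\wedge^2\mathfrak{sl}_\nu$ is constant. The range of $p,q$, left implicit in [M], is explained in the Appendix. We will not need the Yang–Baxter equation for $R$ or the Jacobi identity.

Each polygon satisfies a unique recurrence

$$
\sum_p L_{mp}V_p=0\qquad(m\in\mathbb Z) \tag{2}
$$

with $L_{m,m+\nu}=1$ and $L_{mp}=0$ for $p\notin[m,m+\nu]$. The functions

$$
a^{(j)}_m=(-1)^{\nu-j}L_{m,m+j},\qquad 0\le j<\nu,
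$$

are $N$-periodic in $m$ and are coordinates on $\mathcal W/GL_\nu$. Their brackets make up the *reduced bracket*, and we shall see that they are polynomials of degree at most two in these coordinates. The reduced bracket is *linear in* $a^{(k)}$ if none of these polynomials contains a monomial $a^{(k)}_ma^{(k)}_n$.

As in [M], a function $f$ is identified with the convolution operator with matrix $(f_{m-n})$, and $D$ is the shift, $(Df)_t=f_{t+1}$.

### Previous results

The main theorem of [M] is the following.

> **Marshall's theorem** [M, Theorem 4.1].
>
> (i) For $\phi=\dfrac{1+D^\nu}{1-D^\nu}$, the functions $a^{(0)}_m$ are Casimirs of the reduced bracket.
>
> (ii) For $0<k<\nu$ and $\phi=\dfrac{1+D^{\nu-k}}{1-D^{\nu-k}}$, the reduced bracket is linear in $a^{(k)}$.

Marshall assumes that $N$ is large compared with $\nu$. His proof [M, Appendices A and B] is the only one I know. It uses Cramer's rule to write $a^{(k)}=\alpha^{(k)}/w$ as a ratio of determinants. It then works successively through the brackets $\{w,V\}$, $\{\alpha,V\}$, $\{w,w\}$, $\{w,\alpha\}$ and $\{\alpha,\alpha\}$, extracts the relevant terms, and sums double geometric series.

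The exchange relation comes from work of Babelon [B] and of Marshall and Semenov-Tian-Shansky [MS]. Quadratic brackets on difference and $q$-difference operators have also been constructed by Drinfeld–Sokolov reduction [FRS, SS] and directly on algebras of operators [PS, C, DKVW, IM]. Those constructions do not start from (1). To deduce Marshall's theorem from them, one would still have to compute the bracket that (1) induces.

### What is new

Put $\phi^\pm=\phi\pm\delta$, and for $d\ge1$ let

$$
E^d_t=\phi^-_t-\phi^+_{t+d}.
$$

As an operator, $E^d=(1-D^d)\phi-(1+D^d)$.

**Theorem.**

(i) *The functions $a^{(0)}_m$ are all Casimirs of the reduced bracket if and only if $E^\nu$ is constant.*

(ii) *For $0<k<\nu$ and $d=\nu-k$, the reduced bracket is linear in $a^{(k)}$ if and only if $E^d$ is $d$-periodic.*

Marshall's choices are the formal solutions of $E^d=0$, so this contains his theorem. Section 3 makes this precise for finite $N$, where $1-D^d$ is not invertible.

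The main contribution is the proof in Section 2. It takes the bracket of the recurrence (2) with itself instead of solving it for the coefficients, and it uses only (1), (2) and the Leibniz rule. It also gives the two converses and the closed formula (3), which are not in [M].

Two ingredients are standard. Differentiating (2) is the usual way to pass between motions of polygons and motions of operators. The expression $S_{pq}$ below is the Sklyanin bracket of two matrix entries.

## 2. Proof of the Theorem

Like Marshall we take $N$ large, namely $2\nu<N\le\infty$. The Appendix removes this assumption.

Fix $m$ and $n$. By periodicity we may assume $|m-n|\le N/2$. On the square of integer points

$$
Q=[m,m+\nu]\times[n,n+\nu]
$$

we then have $|p-q|<N$. So (1) applies on $Q$, and there $\delta_{p-q}\ne0$ only if $p=q$. For all $p,q\in\mathbb Z$ define

$$
\begin{aligned}
S_{pq}&=(\sigma_{n-m}+\sigma_{q-p})\,L_{mq}L_{np},\\
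c_{pq}&=\phi_{p-q}-\phi^+_{m+\nu-q}-\phi^-_{p-n-\nu}+\phi_{m-n}.
\end{aligned}
$$

**Lemma.** *The array $S$ vanishes outside $Q$. On the sides of $Q$,*

$$
S_{pq}=\varepsilon\,(\delta_{p-q}-\delta_{m-n})\,L_{mp}L_{nq},
$$

*where $\varepsilon=1$ on the sides $p=m+\nu$ and $q=n$, and $\varepsilon=-1$ on the sides $p=m$ and $q=n+\nu$.*

*Proof.* If $m=n$, then $S_{pq}=\sigma_{q-p}L_{mp}L_{nq}$, and $\sigma_{q-p}=\varepsilon(\delta_{p-q}-1)$ on the sides.

Let $m<n$. If either $S_{pq}$ or $\delta_{p-q}L_{mp}L_{nq}$ is nonzero, then

$$
m<n\le p\le q\le m+\nu<n+\nu .
$$

Such a point lies in $Q$, and not on a side with $\varepsilon=-1$. It lies on a side with $\varepsilon=1$ only if $p=q$, and then $S_{pq}=L_{mp}L_{nq}$, as required.

The case $m>n$ follows by exchanging $(m,p)$ with $(n,q)$, which changes the signs of both $S$ and $\varepsilon$. ∎

**Proposition.** *The reduced bracket is*

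$$
\boxed{\ \{L_{mp},L_{nq}\}=S_{pq}+c_{pq}\,L_{mp}L_{nq}.\ } \tag{3}
$$

*Proof.* By the definition of $c$,

$$
c_{pq}=\delta_{m-n}-\delta_{p-q}\ \text{ if } p=m+\nu,\qquad
c_{pq}=\delta_{p-q}-\delta_{m-n}\ \text{ if } q=n+\nu .
$$

Hence, by the Lemma, the right side of (3) vanishes outside the smaller square

$$
Q'=[m,m+\nu-1]\times[n,n+\nu-1].
$$

So does the left side, because there one of its arguments is constant. The tensors $V_p\otimes V_q$ with $(p,q)\in Q'$ are linearly independent. It therefore suffices to check (3) after multiplying by $V_p\otimes V_q$ and summing over all $p,q$.

Differentiating (2) gives

$$
\sum_p V_p\,dL_{mp}=-\sum_pL_{mp}\,dV_p .
$$

Use this identity in both arguments of the bracket, and then apply (1):

$$
\begin{aligned}
\sum_{p,q}\{L_{mp},L_{nq}\}\,V_p\otimes V_q
&=\sum_{p,q}L_{mp}L_{nq}\,\{V_p\overset{\otimes}{,}V_q\}\\
&=\sum_{p,q}\bigl(\sigma_{q-p}L_{mq}L_{np}+\phi_{p-q}L_{mp}L_{nq}\bigr)\,V_p\otimes V_q .
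\end{aligned}
$$

Here the $R$-term has vanished by (2), and we have exchanged the names $p$ and $q$ in the $\sigma$-term.

The right side of (3) differs from the coefficient in parentheses by

$$
\sigma_{n-m}L_{mq}L_{np}+(c_{pq}-\phi_{p-q})L_{mp}L_{nq}.
$$

The factor $c_{pq}-\phi_{p-q}$ is a function of $p$ plus a function of $q$. So each term of this difference, multiplied by $V_p\otimes V_q$, sums to zero over $p$ or over $q$, again by (2). ∎

*Proof of the Theorem.* Put $t=m-n$.

(i) Take $p=m$ and $q=n+j$ in (3), with $0\le j<\nu$. By the Lemma, the right side is $L_{mp}L_{nq}$ times

$$
\delta_t-\delta_{t-j}+c_{pq}=(\phi^-_{t-j}-\phi^+_{t-j+\nu})-(\phi^-_{t-\nu}-\phi^+_t).
$$

That is,

$$
\{a^{(0)}_m,a^{(j)}_n\}=(E^\nu_{t-j}-E^\nu_{t-\nu})\,a^{(0)}_ma^{(j)}_n. \tag{4}
$$

These brackets all vanish if $E^\nu$ is constant. The case $j=\nu-1$ gives the converse.

(ii) For $S_{pq}$ to contain two factors $a^{(k)}$, we would need $q-m=p-n=k$. But then $\sigma_{n-m}+\sigma_{q-p}=0$. So two such factors occur in (3) only in the last term, with $p=m+k$ and $q=n+k$. Their coefficient is

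$$
c_{pq}=2\phi_t-\phi^+_{t+d}-\phi^-_{t-d}=E^d_t-E^d_{t-d}.
$$

This vanishes for all $t$ exactly when $E^d$ is $d$-periodic. ∎

## 3. Marshall's choices of $\phi$

**The infinite lattice.** The formula $\phi=(1+D^d)/(1-D^d)$ means $E^d=0$. An odd solution is $\phi_t=-\sigma_t$ for $d\mid t$, and $\phi_t=0$ otherwise. Both parts of Marshall's theorem follow at once.

**Finite $N$.** On $N$-periodic sequences, $1-D^d$ annihilates the subspace $U$ of $d$-periodic sequences and is invertible on $U^\perp$. The fraction therefore defines $\phi$ on $U^\perp$, and we extend it by zero on $U$. The resulting operator commutes with $D$, and it is skew because $D$ is orthogonal. So it is convolution with an odd periodic function.

The operator $E^d$ is then $0$ on $U^\perp$ and $-2$ on $U$. Any other extension of $\phi$ commuting with $D$ gives the same $E^d$. Applying this operator to $\delta$ shows that the function $E^d$ lies in $U$. It is thus $d$-periodic, and it is constant if $\gcd(d,N)=1$. This proves Marshall's (ii) with no arithmetic condition, and his (i) when $\gcd(\nu,N)=1$.

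This coprimality condition is not stated in [M], though it is assumed in the lattice construction of [SS]. It cannot be dropped, however the fraction is interpreted. Suppose $g=\gcd(\nu,N)>1$, and sum $E^\nu$ over a residue class modulo $g$ in $\mathbb Z/N\mathbb Z$. The $\phi$-terms cancel, leaving $-2$ for the zero class and $0$ for the others. So $E^\nu$ is not constant, and by the Theorem *no* periodic $\phi$ makes the $a^{(0)}_m$ Casimirs.

**Remarks.**

1. In case (ii), the translation $a^{(k)}\mapsto a^{(k)}+\lambda$ carries the reduced tensor $\pi$ to $\pi+\lambda\pi'$, with $\pi'$ independent of $\lambda$. When $\pi$ is Poisson, so is every member of this pencil. These are the compatible structures of [M].

2. Marshall also restricts to $\det M=1$. Summing (4) over one period shows that $\det M=\prod_{m=0}^{N-1}a^{(0)}_m$ is a Casimir of the reduced bracket for every $\phi$. So (3) and both of his assertions restrict to this level set.

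3. For $\nu=2$, put $\mu=a^{(1)}$ and $\rho=a^{(0)}$. Then (3) gives
$$
\{\mu_m,\mu_n\}=(2\phi_t-\phi_{t+1}-\phi_{t-1}-\delta_{t+1}+\delta_{t-1})\mu_m\mu_n+2\delta_{t+1}\rho_n-2\delta_{t-1}\rho_m,
$$
in agreement with [M, §2.1].

## Appendix. Monodromy and short polygons

Section 2 does not depend on this appendix. Here we check that (1) is consistent with the twisting condition, and we extend the Theorem to every finite $N\ge1$.

**The bracket of arbitrary vertices.** Let $P$ be the flip of the two tensor factors. Put $M_1=M\otimes1$, $M_2=1\otimes M$, and

$$
R_\pm=R\pm P,\qquad K=M_2R_--R_+M_2 .
$$

In the coordinates $V_0,\dots,V_{N-1},M$, the bracket on $\mathcal W$ is defined by (1) for $0\le p,q<N$, together with

$$
\{V_p\overset{\otimes}{,}M\}=(V_p\otimes1)K,\qquad \{M\overset{\otimes}{,}M\}=M_1K-KM_1. \tag{5}
$$

Since $P$ commutes with $M_1M_2$, these are the monodromy formulas of [M, §1], except that we have adjusted the normalisation of $R_\pm$ to make it consistent with (1). Marshall's proof does not use them.

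We claim that for all $p,q\in\mathbb Z$,

$$
\{V_p\overset{\otimes}{,}V_q\}=(V_p\otimes V_q)(R+\phi_{p-q})+\sum_{r\in\mathbb Z}(\sigma_{p-q-rN}+\sigma_r)\,V_{q+rN}\otimes V_{p-rN}. \tag{6}
$$

The sum is finite. For $|p-q|<N$ only $r=0$ contributes, so (6) gives (1) in the stated range.

By the Leibniz rule and the second formula in (5), the first formula in (5) holds for $p+N$ if and only if it holds for $p$. It therefore holds for all $p$. Hence the left side $X(p,q)$ of (6) satisfies

$$
\begin{aligned}
X(p,q+N)-X(p,q)M_2&=(V_p\otimes V_q)K\\
&=(V_p\otimes V_q)(M_2R-RM_2)-V_q\otimes V_{p+N}-V_{q+N}\otimes V_p .
\end{aligned}
$$

The right side of (6) satisfies the same recurrence. To see this, shift $r$ by one and note that $\sigma_{r-1}-\sigma_r$ equals $-1$ for $r=0,1$ and $0$ otherwise. Both sides also satisfy $X(q,p)=-X(p,q)P$, and they agree for $0\le p,q<N$. This proves (6).

**The Theorem for all $N$.** Let $m,n$ be arbitrary, and in Section 2 replace $S$ by $\widetilde S=\sum_rS^{(r)}$, where

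$$
S^{(r)}_{pq}=(\sigma_{n+rN-m}+\sigma_{q+rN-p})\,L_{m,q+rN}\,L_{n+rN,p}.
$$

Thus $S^{(r)}$ is $S$ with $(n,q)$ replaced by $(n+rN,q+rN)$. The Lemma for the infinite lattice applies to each $S^{(r)}$, and its proof shows that $S^{(r)}=0$ unless $|n+rN-m|\le\nu$. Summing over $r$ gives the Lemma for $\widetilde S$, with the $N$-periodic $\delta$.

In the proof of the Proposition, use (6) in place of (1). Its $r$-th term contributes

$$
\sum_{p,q}L_{mp}L_{nq}(\sigma_{p-q-rN}+\sigma_r)\,V_{q+rN}\otimes V_{p-rN}=\sum_{p,q}S^{(r)}_{pq}\,V_p\otimes V_q .
$$

Here we have renamed $(q+rN,\,p-rN)$ as $(p,q)$ and replaced the constant $\sigma_r$ by $\sigma_{n+rN-m}$, which (2) allows. So (3) holds with $\widetilde S$ in place of $S$. No $S^{(r)}$ contains two factors $a^{(k)}$, for the same reason as before. The proof of the Theorem and the discussion of Marshall's choices now apply unchanged.
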